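\documentclass[12pt]{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\lD}{\underline{D}^{m}}
\newcommand{\uD}{\overline{D}^{\,m}}

\numberwithin{equation}{section}

\begin{document}

\title[Two sufficient conditions for rectifiability]{Elementary proofs of two sufficient conditions for rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

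\begin{abstract}
We give a short, self-contained proof of the theorem of Pajot and Badger--Schul that a locally finite Borel measure $\mu\ll\Haus^m$ on $\RR^n$ is $m$-rectifiable if, almost everywhere, its lower density is positive and its $L^p$ Jones square function is finite. The proof covers all $m$ and all $p\geq1$. It produces bi-Lipschitz charts by composing orthogonal projections along a randomly translated dyadic grid, and uses no stopping time, partition of unity, or approximating surface. We also give a direct proof of Badger and Schul's criterion for 1-rectifiability of singular measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\leq m\leq n-1$ be integers. Throughout, $\mu$ is a locally finite Borel measure on $\RR^n$, regarded as a Borel regular outer measure. We call $\mu$ \emph{$m$-rectifiable} if countably many Lipschitz images of $[0,1]^m$ cover $\mu$-almost all of $\RR^n$. A Lipschitz image of $[0,1]$ is a \emph{rectifiable curve}. Badger and Schul \cite{BS16} gave two pointwise tests for rectifiability, and the purpose of this note is to prove both from first principles. The first and deeper test involves densities and the beta numbers of Jones \cite{Jones} and David and Semmes \cite{DS91}.

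\begin{definition}[densities]
Write $B(x,r)$ for closed balls and $\omega_m$ for the volume of the unit ball of $\RR^m$. The \emph{lower} and \emph{upper $m$-densities} of $\mu$ at $x$ are
$$\lD(\mu,x):=\liminf_{r\downarrow0}\frac{\mu(B(x,r))}{\omega_mr^m},\qquad
\uD(\mu,x):=\limsup_{r\downarrow0}\frac{\mu(B(x,r))}{\omega_mr^m}.$$
\end{definition}

\begin{definition}[beta numbers]
A \emph{plane} is an $m$-dimensional affine subspace of $\RR^n$. For $1\leq p<\infty$ and a ball $B$, put
$$\beta_p(\mu,B):=\inf_{L\text{ a plane}}\left(\int_B\left(\frac{\dist(y,L)}{\diam B}\right)^p\frac{d\mu(y)}{\mu(B)}\right)^{1/p},$$
with the value $0$ if $\mu(B)=0$. The \emph{Jones square function} is
$$J_p(\mu,x):=\int_0^1\beta_p(\mu,B(x,r))^2\,\frac{dr}{r}.$$
\end{definition}

\begin{maintheorem}[\cite{Pajot,BS16}]\label{t:A}
Let $1\leq p<\infty$ and suppose that $\mu\ll\Haus^m$. If $\lD(\mu,x)>0$ and $J_p(\mu,x)<\infty$ for $\mu$-a.e.~$x$, then $\mu$ is $m$-rectifiable.
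\end{maintheorem}

The statement in \cite{BS16} asks that $p<2m/(m-2)$ when $m\geq3$. This makes no difference: since $\beta_1\leq\beta_p$, the case $p=1$ contains all the others. For $p\leq 2$, Tolsa \cite{Tolsa15} proved that the condition on $J_p$ is also necessary.

Badger and Schul reduce Theorem \ref{t:A} to the case of Hausdorff measure on a compact set, due to Pajot \cite{Pajot}. That case rests in turn on David and Semmes' characterization of uniformly rectifiable sets \cite{DS91}. When $p=2$, Azzam and Tolsa \cite{AT} and Edelen, Naber, and Valtorta \cite{ENV} prove stronger theorems, in which positive upper density replaces positive lower density, by stopping time and covering arguments combined with Reifenberg constructions. That improvement fails for $p<2$ \cite{Tolsa19}, and we do not reprove it. One can also approach Theorem \ref{t:A} through the parameterization theorem of David and Toro \cite{DT}; see \cite{Naber,DV} for expositions of Reifenberg methods. On each of these routes, the main work is to glue approximating planes into graphs or surfaces and to control the result.

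In the proof below, the planes are never glued. We attach a best plane to each dyadic cube, and move a point $x$ by projecting it onto the planes of the cubes that contain it, from small cubes to large. The resulting map $F$ takes values in a single plane. It jumps across the faces of the cubes. However, if $\eps_k$ measures flatness at scale $2^{-k}$, then the tangential part of the jump at that scale is only of order $\eps_k^22^{-k}$, and the normal part is removed by the next projection. Since $\sum\eps_k^2<\infty$, the Borel--Cantelli lemma shows that, in a random grid, almost every point eventually stays much farther than $\eps_k^22^{-k}$ from the faces. On such points $F$ is bi-Lipschitz.

Several ingredients are borrowed. Lemma \ref{l:tilt} is a version of the standard tilt estimate; compare \cite{DS91,AT,ENV}. The quadratic distortion of a projection between nearby planes underlies \cite{Jones,Toro,DT}. Composing projections from fine scales to coarse ones, and splitting the composition at the scale that separates two points, is done with approximating curves and surfaces in Naber's notes \cite{Naber}, the closest earlier argument that we know. Piecewise affine projections along a tree of cells are used in data analysis in \cite{ACM}. Avoiding faces by a random translation is the device of Nazarov, Treil, and Volberg \cite{NTV}, and the majorant $a_k$ below is a one-sided frequency envelope in the sense of Tao \cite{Tao}. What appears to be new is that discarding layers of relative width comparable to $\eps_k^2$ makes gluing unnecessary.

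The second test concerns measures that are singular with respect to $\Haus^1$. Let $\Delta$ be a system of half-open dyadic cubes in $\RR^n$ with sides at most $1$, and put
$$S(\mu,x):=\sum_{Q\in\Delta,\ x\in Q}\frac{\diam Q}{\mu(Q)}.$$
A term with $\mu(Q)=0$ is read as $\infty$; this convention affects only a $\mu$-null set of points.

\begin{maintheorem}[\cite{BS16}]\label{t:B}
If $S(\mu,x)<\infty$ for $\mu$-a.e.~$x$, then $\mu$ is 1-rectifiable. In fact, $\mu$ is carried by countably many Borel sets, each of which has $\Haus^1$ measure zero and lies on a rectifiable curve.
\end{maintheorem}

The original proof sorts cubes into good and bad ones, joins the good ones by segments, and invokes the parameterization theorem for continua of finite length. We use an integration recorded in Badger's survey \cite[\S2]{Badger} in place of the sorting. We then write down a parameter directly, in the manner of arc length.

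\begin{remark}\label{r:tools}
Beyond basic measure theory, we use three textbook facts, found in Chapters 2, 6, and 7 of \cite{Mattila}, respectively.
\begin{enumerate}
\item[(a)] If $E$ is Borel, then $\mu(E\cap B(x,r))/\mu(B(x,r))\to1$ as $r\downarrow0$ for $\mu$-a.e.~$x\in E$.
\item[(b)] If $\mu\ll\Haus^m$, then $\uD(\mu,x)<\infty$ for $\mu$-a.e.~$x$.
\item[(c)] A Lipschitz map from any subset of $\RR^m$ to $\RR^n$ has a Lipschitz extension to $\RR^m$.
\end{enumerate}
Suppose that $K\subseteq\RR^n$ and that $F:K\to\RR^m$ is bounded and satisfies $|F(x)-F(y)|\geq c|x-y|$ for some $c>0$. Applying (c) to $F^{-1}$ shows that $K$ lies in a Lipschitz image of $[0,1]^m$. No measurability of $K$ or $F$ is needed.
\end{remark}

Theorem \ref{t:A} occupies \S\ref{s:A}, and Theorem \ref{t:B} occupies \S\ref{s:B}. The two sections are independent.

\section{Proof of Theorem \ref{t:A}}\label{s:A}

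By Remark \ref{r:tools} and the inequality $\beta_1\leq\beta_p$, it is enough to prove the following local statement.

\begin{theorem}\label{t:local}
Up to a $\mu$-null set,
$$A:=\{x\in\RR^n: 0<\lD(\mu,x)\leq\uD(\mu,x)<\infty\text{ and }J_1(\mu,x)<\infty\}$$
is a countable union of bounded sets that admit bi-Lipschitz embeddings into $\RR^m$.
\end{theorem}

For a plane $L$, let $\pi_L$ be the orthogonal projection onto $L$ and let $P_L$ be its linear part. Thus $\pi_Ly-\pi_Lz=P_L(y-z)$, and
\begin{equation}\label{e:chord}
|(y-z)-P_L(y-z)|\leq\dist(y,L)+\dist(z,L)\quad\text{for all }y,z\in\RR^n.
\end{equation}
The proof has three lemmas. The first compares two planes, the second chooses the grid and its planes, and the third constructs the embeddings.

\begin{lemma}\label{l:tilt}
For $\mu$-a.e.~$x\in A$ there is $C_x<\infty$ such that, for all small $r>0$ and all planes $L$ and $L'$,
$$r\|P_L-P_{L'}\|+|\pi_Lx-\pi_{L'}x|\leq\frac{C_x}{r^m}\int_{B(x,r)}\big(\dist(y,L)+\dist(y,L')\big)\,d\mu(y).$$
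\end{lemma}

\begin{proof}
The closed sets $E_M:=\{y:\mu(B(y,s))\leq Ms^m\text{ for }0<s<1/M\}$, $M=1,2,\dots$, cover $A$. By Remark \ref{r:tools}(a), for $\mu$-a.e.~$x\in A$ there are $M$ and $c>0$ such that $\mu(E_M\cap B(x,r))\geq2cr^m$ for all small $r<1/M$. Fix such $x$ and $r$. Let $h$ be any number for which the integral in the statement is less than $cr^mh$. By Chebyshev's inequality,
$$G:=\{y\in E_M\cap B(x,r):\dist(y,L)+\dist(y,L')\leq h\}$$
has $\mu(G)\geq cr^m$. Write $P=P_L$, $P'=P_{L'}$, and $\theta=\|P-P'\|\leq2$. Comparing $x$ with a point of $G$ gives $|\pi_Lx-\pi_{L'}x|\leq h+\theta r$. It therefore suffices to show that $\theta r\leq C(n,M,c)h$, and we may assume $\theta>0$.

We have $P-P'=P(I-P')-(P'(I-P))^*$. After exchanging $L$ and $L'$ if necessary, there is thus a unit vector $w$ with $P'w=0$ and $|Pw|\geq\theta/2$. If $v$ is a difference of two points of $G$, then $|v-Pv|+|v-P'v|\leq2h$ by \eqref{e:chord}, and so
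$$|\langle Pw,v\rangle|=|\langle w,Pv-P'v\rangle|\leq2h.$$
Hence $G$ has width at most $s:=4h/\theta$ in $n-m+1$ orthogonal directions, namely that of $Pw$ and $n-m$ directions normal to $L$. In the remaining $m-1$ directions it has width at most $2r$. If $s<r$, it follows that $G$ is covered by at most $C(n)(r/s)^{m-1}$ balls of radius $s$ centered in $G\subseteq E_M$, whence
$$cr^m\leq\mu(G)\leq C(n)Mr^{m-1}s.$$
Whether or not $s<r$, we obtain $r\leq\max\{1,C(n)M/c\}\cdot 4h/\theta$, as required.
\end{proof}

For $t\in[0,n^{-1/2})^n$, the \emph{grid with shift $t$} consists of the nested partitions
$$\DD_k:=\big\{t+2^{-k}n^{-1/2}(z+[0,1)^n):z\in\mathbb{Z}^n\big\},\qquad k\geq0.$$
Cubes in $\DD_k$ have diameter $2^{-k}$, and $Q_k(x)$ denotes the one containing $x$. Once a plane $L_Q$ has been assigned to a cube $Q$, we abbreviate $\pi_{L_Q}$ and $P_{L_Q}$ to $\pi_Q$ and $P_Q$.

\begin{lemma}\label{l:grid}
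There exist a grid and planes $L_Q$, one for each of its cubes, with the following property. For $\mu$-a.e.~$x\in A$ there are an integer $k_0(x)\geq 0$ and numbers $\eps_k=\eps_k(x)\geq0$ such that, for all $k\geq k_0(x)$,
\begin{enumerate}
\item $\sum_{j\geq k}\eps_j^2\leq\frac34$ and $\eps_{k+1}\leq\frac43\eps_k$;
\item $\|P_{Q_k(x)}-P_{Q_{k+1}(x)}\|\leq\eps_k$;
\item $\dist(x,L_Q)\leq\eps_k2^{-k}$ whenever $Q\in\DD_k$ and $\dist(x,Q)\leq2^{-k}$;
\item $\dist(x,\partial Q_{k+1}(x))\geq400\,\eps_k^22^{-k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants $C$ in this proof may depend on $x$, but not on $k$. Define
$$b_k(x):=2^{k(m+1)}\inf_L\int_{B(x,2^{2-k})}\dist(y,L)\,d\mu(y),\qquad
a_k(x):=\sum_{i\geq0}\left(\tfrac34\right)^ib_{k+i}(x).$$
These functions are Borel, because $b_k$ is an infimum of upper semicontinuous functions. If $x\in A$ and $k$ is large, the upper density bound gives $b_k(x)\leq C\beta_1(\mu,B(x,r))$ for all $r\in[2^{2-k},2^{3-k}]$. Hence $\sum b_k(x)^2<\infty$, and then $\sum a_k(x)^2<\infty$ by the triangle inequality in $\ell^2$. Note also that $b_k\leq a_k$ and $a_{k+1}\leq\frac43a_k$.

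\emph{The grid.} Choose $t$ uniformly at random. The position of a fixed point $x$ within $Q_{k+1}(x)$ is then uniformly distributed. So, for each integer $\lambda\geq1$, the inequality
\begin{equation}\label{e:pad}
\dist(x,\partial Q_{k+1}(x))\geq\lambda a_k(x)^22^{-k}
\end{equation}
fails with probability at most $4n^{3/2}\lambda a_k(x)^2$. If $\sum a_k(x)^2<\infty$, then by the Borel--Cantelli lemma it almost surely fails for only finitely many $k$. Apply Fubini's theorem on the Borel set $\{\sum a_k^2<\infty\}\supseteq A$. We obtain a shift $t$, now fixed, such that for $\mu$-a.e.~$x\in A$ and every $\lambda$, \eqref{e:pad} holds for all large $k$.

\emph{The planes.} Put $Q^*:=\{y:\dist(y,Q)\leq2\diam Q\}$ and let $L_Q$ minimize $\int_{Q^*}\dist(y,L)\,d\mu(y)$. A minimizer exists by compactness if $\mu(Q^*)>0$, and trivially otherwise. Fix $x\in A$ outside the null sets of Lemma \ref{l:tilt} and of the preceding paragraph. Let $k$ be large, let $Q\in\DD_k$ satisfy $\dist(x,Q)\leq2^{-k}$, and let $R=Q_{k+1}(x)$. Both $Q^*$ and $R^*$ contain $B(x,2^{-k})$ and lie in $B(x,2^{2-k})$. By minimality,
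\begin{equation}\label{e:min}
\int_{B(x,2^{-k})}\big(\dist(y,L_Q)+\dist(y,L_R)\big)\,d\mu(y)\leq2\cdot2^{-k(m+1)}b_k(x),
\end{equation}
and Lemma \ref{l:tilt} yields
\begin{equation}\label{e:step}
\|P_Q-P_R\|\leq Cb_k(x),\qquad|\pi_Qx-\pi_Rx|\leq Cb_k(x)2^{-k}.
\end{equation}
Averaging in \eqref{e:min} and using the lower density bound, we also get $\dist(x,L_R)\leq(1+Cb_k(x))2^{-k}$. Thus $\pi_{Q_j(x)}x\to x$ as $j\to\infty$. Summing \eqref{e:step} along the sequence $Q,Q_{k+1}(x),Q_{k+2}(x),\dots$ gives
$$\dist(x,L_Q)=|\pi_Qx-x|\leq C\sum_{j\geq k}b_j(x)2^{-j}\leq Ca_k(x)2^{-k}.$$
With $C$ as in \eqref{e:step}, the numbers $\eps_k:=Ca_k(x)$ therefore satisfy (1)--(3) for all large $k$. They satisfy (4) for all large $k$ by \eqref{e:pad} with $\lambda\geq400C^2$.
\end{proof}

The measure plays no part in the last lemma, which uses only properties (1)--(4).

\begin{lemma}\label{l:chart}
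Fix $k_0\geq0$ and $R\in\DD_{k_0}$, and let $K$ be the set of points $x\in A\cap R$ as in Lemma \ref{l:grid} with $k_0(x)\leq k_0$. Then
$$F(x):=\lim_{N\to\infty}\pi_{Q_{k_0}(x)}\pi_{Q_{k_0+1}(x)}\cdots\pi_{Q_N(x)}x$$
defines a map $F:K\to L_R$ such that
$$\tfrac14|x-y|\leq|F(x)-F(y)|\leq\tfrac32|x-y|\quad\text{for all }x,y\in K.$$
\end{lemma}

\begin{proof}
\emph{Step 1: one point.} Fix $x\in K$, and write $L_k,\pi_k,P_k$ for the plane and projections of $Q_k(x)$. Projections are 1-Lipschitz, so the points $\pi_k\cdots\pi_Nx$ and $\pi_k\cdots\pi_{N+1}x$ are at most $|\pi_{N+1}x-x|$ apart. By (1) and (3), this is at most $2^{-N-1}$. Hence
$$x_k:=\lim_{N\to\infty}\pi_k\cdots\pi_Nx$$
exists for each $k\geq k_0$, and $|x_k-\pi_kx|\leq2^{-k}$. We have $x_k=\pi_kx_{k+1}\in L_k$ and $F(x)=x_{k_0}$. Since $P_{k+1}(\pi_{k+1}x-x)=0$,
\begin{align*}
x_k-\pi_kx&=P_k(x_{k+1}-x)\\
&=P_k(x_{k+1}-\pi_{k+1}x)+(P_k-P_{k+1})(\pi_{k+1}x-x).
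\end{align*}
The last term has length at most $\eps_k\eps_{k+1}2^{-k-1}$, by (2) and (3). Iterating and using (1), we obtain the key quadratic estimate
\begin{equation}\label{e:quad}
|x_k-\pi_kx|\leq\sum_{j\geq k}\eps_j\eps_{j+1}2^{-j-1}
\leq\tfrac23\,\eps_k^22^{-k}\sum_{i\geq0}\left(\tfrac89\right)^i=6\,\eps_k(x)^22^{-k}.
\end{equation}

\emph{Step 2: two points in their last common cube.} Let $y\in K\setminus\{x\}$, and define the points $y_j$ in the same way from the cubes containing $y$. The symbols $L_j,\pi_j,P_j$ still refer to the cubes containing $x$. Let $k\geq k_0$ be the largest integer with $Q_k(x)=Q_k(y)$. Put $v:=x-y$ and $\eps:=\max\{\eps_k(x),\eps_k(y)\}$, and choose $l\geq k$ with $2^{-l-1}<|v|\leq2^{-l}$. Because $Q_{k+1}(x)\neq Q_{k+1}(y)$, property (4) at $x$ and at $y$ gives
\begin{equation}\label{e:sep}
400\,\eps^22^{-k}\leq|v|\leq2^{-l}.
\end{equation}
In particular, $(4/3)^{l-k}\eps\leq2^{(l-k)/2}\eps\leq1/20$. By (1) and (2),
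$$\max\{\eps_l(x),\eps_l(y)\}\leq\tfrac1{20},\qquad
\|P_k-P_l\|\leq\eps\sum_{0\leq i<l-k}\left(\tfrac43\right)^i\leq\tfrac3{20}.$$
Both $x$ and $y$ are within $2^{-l}$ of $Q_l(x)$. By (3), both are within $2^{-l}/20\leq|v|/10$ of $L_l$. So \eqref{e:chord} gives $|v-P_lv|\leq|v|/5$, and therefore $|v-P_kv|\leq\frac7{20}|v|$. Now $P_kv=\pi_kx-\pi_ky$, and \eqref{e:quad} holds for $x$ and for $y$ with the same projection $\pi_k$. Using \eqref{e:sep} once more,
\begin{equation}\label{e:common}
|(x_k-y_k)-v|\leq\tfrac7{20}|v|+12\,\eps^22^{-k}\leq\tfrac12|v|.
\end{equation}

\emph{Step 3: the larger cubes.} Put $v_j:=x_j-y_j$. For $k_0\leq j<k$, the points $x$ and $y$ share their cubes in $\DD_j$ and $\DD_{j+1}$. Hence $v_j=P_jv_{j+1}$ and $v_{j+1}=P_{j+1}v_{j+1}$. By the Pythagorean theorem and (2),
$$|v_{j+1}|^2\geq|v_j|^2=|v_{j+1}|^2-|(P_{j+1}-P_j)v_{j+1}|^2\geq(1-\eps_j(x)^2)|v_{j+1}|^2.$$
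By (1), $\prod_{j\geq k_0}(1-\eps_j(x)^2)\geq1-\sum_{j\geq k_0}\eps_j(x)^2\geq\frac14$. It follows that
$$\tfrac12|v_k|\leq|F(x)-F(y)|\leq|v_k|.$$
Finally, $\frac12|v|\leq|v_k|\leq\frac32|v|$ by \eqref{e:common}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
There are countably many pairs $(k_0,R)$. By Lemma \ref{l:grid}, the corresponding sets $K$ cover $\mu$-almost all of $A$. By Lemma \ref{l:chart}, each has a bi-Lipschitz embedding into $L_R$, which is isometric to $\RR^m$.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:B}

Theorem \ref{t:B} follows by applying the next result to every $Q_0\in\Delta$ and every integer $N\geq1$.

\begin{theorem}
For $Q_0\in\Delta$ and $N<\infty$, the Borel set $E:=\{x\in Q_0:S(\mu,x)\leq N\}$ has $\Haus^1(E)=0$ and lies on a single rectifiable curve.
\end{theorem}

\begin{proof}
Let $\TT$ be the family of cubes $Q\in\Delta$ that lie in $Q_0$ and meet $E$. Each has positive measure. Any finitely many cubes of $\TT$ with a common point are nested, so they have a common point in $E$. Consequently
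$$\sum_{Q\in\TT}\frac{\diam Q}{\mu(Q)}\chi_Q(y)\leq N\quad\text{for every }y\in Q_0.$$
Integration with respect to $\mu$ gives
\begin{equation}\label{e:tree}
\sum_{Q\in\TT}\diam Q\leq N\mu(Q_0)<\infty.
\end{equation}
Each generation of $\TT$ covers $E$, and by \eqref{e:tree} the sum of the diameters in the $k$th generation tends to $0$. Thus $\Haus^1(E)=0$.

Number the children of each cube from $1$ to $2^n$. Each point of $Q_0$ is determined by the sequence of numbers of the cubes that contain it, and we order the points lexicographically by these sequences. For $x\in E$, define
$$F(x):=\sum_{Q\in\TT(x)}\diam Q\in[0,N\mu(Q_0)],$$
where $\TT(x)$ consists of the cubes in $\TT$ all of whose points strictly precede $x$. Suppose that $x,y\in E$ and that $x$ strictly precedes $y$. Then $\TT(x)\subseteq\TT(y)$. Let $R$ be the smallest cube containing both points, and let $R'$ be its child containing $x$. Then $R'\in\TT(y)\setminus\TT(x)$, so
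$$F(y)-F(x)\geq\diam R'=\tfrac12\diam R\geq\tfrac12|x-y|.$$
By Remark \ref{r:tools}, $E$ lies on a rectifiable curve.
\end{proof}

\end{document}
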